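\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\def\pf{{\it Proof:}~}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sn}{sn}
\Decl\relax
\DeclareMathOperator{\cs}{cs}

\begin{document}

\title[Stable CMC hypersurfaces in almost round spheres]{Noncompact stable constant mean curvature hypersurfaces in almost round spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all large $n$, we construct a metric on $\mathbb{S}^{n+1}$ which contains a complete noncompact stable hypersurface of nonzero constant mean curvature,he sectional curvature of the metric being $1+O(n^{-1/3})$. Hence do Carmo's question has a negative answer in manifolds of positive sectional curvature.
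\end{abstract}

\maketitle

\section{Introduction}

Let $(M^{n+1},g)$ be a complete Riemannian manifold, and let $\Sigma^n$ be a two-sided immersed hypersurface with unit normal $\nu$, second fundamental form $A$ and constant mean curvature $H=\frac1n\tr A$. We call $\Sigma$ stable if
\begin{align}
\int_\Sigma|\nabla f|^2-\big(|A|^2+\mathrm{Rc}(\nu,\nu)\big)f^2\geq0,\quad\quad\forall f\in C_c^\infty(\Sigma).\nonumber
\end{align}
Do Carmo \cite{dC} asked the following question for $M=\mathbb{R}^{n+1}$. We state it for the wider class of manifolds in which it has since been studied.

\begin{question}\label{ques do Carmo}
If $M^{n+1}$ has nonnegative sectional curvature, is every complete noncompact stable hypersurface of constant mean curvature in $M$ minimal?
\end{question}

The answer is yes for $n=2$, see da Silveira \cite{Si} and L\'opez-Ros \cite{LR}. It is yes for $n=3,4$ by Cheng \cite{Ch} and Elbert-Nelli-Rosenberg \cite{ENR}. In these dimensions there is an estimate of Schoen-Yau type \cite{SY}: every point of a stable hypersurface with $H\neq0$ lies within distance $C/|H|$ of its boundary. For $n=5$, the positive answer is due to Chen-Hong-Li \cite{CHL} in $\mathbb{R}^6$, and to Miranda \cite{Mi} in products of a closed nonnegatively curved manifold with a Euclidean factor. In higher dimensions it is known under assumptions on volume growth, see \cite{AdC} and \cite{dCZ}.

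In negative curvature the picture is different. Gaia, Mazzeo and Miranda \cite{GMM} recently found complete noncompact stable hypersurfaces in $\mathbb{H}^{n+1}$, $n\geq3$, with $H$ slightly larger than $1$. To our knowledge, no counterexample to Question \ref{ques do Carmo} was known in any dimension.

In this paper we answer Question \ref{ques do Carmo} negatively in all large dimensions, as a consequence of the following theorem. The constants $c,C,C_j$ are positive and do not depend on $n$.

\begin{theorem}\label{thm main}
There is $n_0$ such that the following holds for $n\geq n_0$. Let $(M,g_0)$ be the unit sphere $\mathbb{S}^{n+1}$ or the Euclidean space $\mathbb{R}^{n+1}$. Then there is $\phi\in C^\infty(M)$, supported in a ball of radius $1$, with
\begin{align}
|\nabla^j\phi|\leq C_j\cdot n^{-\frac13},\quad\quad\forall j\geq0,\label{smallness of phi}
\end{align}
and there is a closed embedded hypersurface $\Sigma$ of $(M,e^{2\phi}g_0)$ with constant mean curvature $H\in[c,C]$, whose universal cover is noncompact and stable.
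\end{theorem}

Here $|\nabla^j\phi|$ is the operator norm with respect to $g_0$.

\begin{cor}\label{cor pinched}
Let $0<\delta<1$. For all sufficiently large $n$, there is a metric on $\mathbb{S}^{n+1}$ with sectional curvature in $[\delta,1]$, and there is a complete metric on $\mathbb{R}^{n+1}$ with positive sectional curvature, each of which contains a complete noncompact stable immersed hypersurface with constant mean curvature $H\neq0$.
\end{cor}

In particular, no pinching condition with a fixed constant $\delta<1$ gives a bound for the distance to the boundary in all dimensions. We stress that our metrics are not of constant curvature. The question for the flat metric itself, and for the round one, is not decided here.

The method resembles that of Hu, Xu and Zhang \cite{HXZ}, who showed that the Schoen-Yau diameter bound for stable minimal surfaces is sharp. They first build an intrinsic model with the required first eigenvalue, and only afterwards choose the ambient metric, so that the model becomes a stable hypersurface. Their ambient metric is a warped product, and their model is totally geodesic in it. This is impossible in positive curvature. We take the hypersurface to be a tube around our model and choose a conformal factor.

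For this to work, the model must be a closed manifold $Z$ which embeds in $\mathbb{R}^{n+1}$ with curvature bounded independently of $n$, and whose universal cover $X$ satisfies
\begin{align}
\dim Z\ll n\ll\lambda_1(-\Delta_X).\label{two inequalities}
\end{align}
The first inequality makes the conformal factor small, and the second one gives stability. Most of the work lies in finding such a $Z$. We use arithmetic quotients of the symmetric space of $O(m,m)$, for which the two sides of (\ref{two inequalities}) have orders $m^2$ and $m^3$.

Some ingredients have earlier sources. Gaining stability by passing to a cover with positive bottom of spectrum (compare \cite{Br}) is used in \cite{CLS} and \cite{GMM}. Mapping arithmetic quotients by theta series is classical. Random projections of submanifolds are studied in \cite{BW}, and Gromov \cite{Gr} used Dvoretzky's theorem to produce immersions with small curvature.

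The paper has two further sections. In section \ref{sec model}, we construct $Z$, embed it by theta series in a Euclidean space of very large dimension, and then project it to $\mathbb{R}^{n+1}$. In section \ref{sec tube}, we write down the conformal factor which gives the tube around $Z$ constant mean curvature, and we prove that the universal cover of the tube is stable.

\section{The first eigenvalue and the extrinsic curvature}\label{sec model}

From now on, $c,C,C_j$ denote positive constants independent of the dimensions $m,n$, and they may change from line to line. Derivatives of a map between Euclidean spaces are measured in the operator norm of multilinear maps. We say that a map has \emph{bounded derivatives} if its $j$-th derivative has norm at most $C_j$ for every $j\geq0$. This property is preserved by compositions and by bounded bilinear operations.

\begin{definition}
For a complete Riemannian manifold $P$ and $w\in C^\infty(P)$, put
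\begin{align}
\lambda_1(-\Delta_P+w)\vcentcolon=\inf_{0\neq f\in C_c^\infty(P)}\frac{\int_P|\nabla f|^2+wf^2}{\int_Pf^2}.\nonumber
\end{align}
\end{definition}

\begin{lemma}\label{lem vector field}
If $P$ has a vector field $Y$ with $|Y|\leq a$ and $\mathrm{div}\,Y\geq h>0$, then $\lambda_1(-\Delta_P)\geq\frac{h^2}{4a^2}$.
\end{lemma}

\pf
For $f\in C_c^\infty(P)$ we have $h\int f^2\leq-2\int f\cdot Y(f)\leq2a\|f\|_{L^2}\|\nabla f\|_{L^2}$.
\qed

\begin{lemma}\label{lem tail}
Let $N$ be large. If the points of $E\subset\mathbb{R}^N$ have norms at least $N$ and mutual distances at least $N$, then $\sum_{v\in E}e^{-|v|^2}\leq e^{-N^2/2}$.
\end{lemma}

\pf
By comparing volumes, at most $(2j+3)^N$ points of $E$ have norm less than $(j+1)N$. So the sum is at most $\sum_{j\geq1}(2j+3)^Ne^{-j^2N^2}\leq e^{-N^2/2}$.
\qed

\medskip

We quote two published results. The first one is due to Seysen \cite{Se}.

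\begin{lemma}\label{lem Seysen}
Every lattice of rank $N\geq2$ in a Euclidean space has a basis $\{e_i\}$ whose dual basis $\{e_i^*\}$ satisfies $|e_i|\cdot|e_i^*|\leq e^{C\log^2N}$ for all $i$.
\end{lemma}

The second one is the matrix deviation inequality for Gaussian matrices, combined with Dudley's inequality, see \cite[Theorems $9.1.1$ and $8.1.10$]{Ve}.

\begin{lemma}\label{lem projection}
Let $E=-E$ be a bounded subset of a Euclidean space $\mathcal{H}$ of finite dimension, and let $\mathcal{N}(E,\epsilon)$ be the least number of balls of radius $\epsilon$ which cover $E$. Then for every $n\geq1$ there is a linear map $\Pi:\mathcal{H}\rightarrow\mathbb{R}^{n+1}$ with
\begin{align}
\sup_{w\in E}\big||\Pi w|-|w|\big|\leq\frac{C}{\sqrt n}\int_0^\infty\sqrt{\log\mathcal{N}(E,\epsilon)}\,\mathrm{d}\epsilon.\nonumber
\end{align}
\end{lemma}

\begin{theorem}\label{thm model}
Let $m$ be sufficiently large and $n\geq m^{5/2}$. Then there are a closed connected Riemannian manifold $Z$ of dimension $m^2$ and a smooth embedding $G:Z\rightarrow\mathbb{R}^{n+1}$ with $|G|\leq2$, such that:
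\begin{enumerate}
\item[(a)] The universal cover $X$ of $Z$ is noncompact, and it has a unit vector field $Y$ with $\mathrm{div}\,Y\geq\frac14m^{3/2}$.
\item[(b)] For each $x\in Z$, on the ball of radius $\frac1{100}$ in $T_xZ$, the map $G\circ\exp_x$, the matrix of the metric $\exp_x^*g_Z$ and the inverse of this matrix have bounded derivatives.
\item[(c)] For all $v\in TZ$ and $x,y\in Z$,
\begin{align}
|\mathrm{d}G(v)|\geq c|v|,\quad\quad|G(x)-G(y)|\geq c\cdot\min\{1,\dist_Z(x,y)\}.\nonumber
\end{align}
\end{enumerate}
\end{theorem}

\begin{remark}
By Lemma \ref{lem vector field}, (a) gives $\lambda_1(-\Delta_X)\geq\frac{m^3}{64}$. The map $G$ is not required to be isometric or minimal. What matters is that the constants in (b) and (c) do not depend on $m$ and $n$.
\end{remark}

\pf
We write $o(1)$ for a quantity which tends to $0$ as $m\rightarrow\infty$, uniformly in all other data. A quadratic form and its bilinear form are denoted by the same letter.

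\textbf{Step (1)}. We define $X$ and prove (a). Let $a\mapsto a'$ be the conjugation of $\mathbb{Z}[\sqrt2]$. The group $L=\mathbb{Z}[\sqrt2]^{2m}$ is free abelian of rank $N\vcentcolon=4m$. The map $v\mapsto(v,v')$ identifies $L\otimes\mathbb{R}$ with $V\oplus V'$, where $V,V'$ are two copies of $\mathbb{R}^{2m}$. Put
\begin{align}
q=\sum_{i=1}^m(v_i^2-\sqrt2\,v_{m+i}^2)\ \text{ on }V,\quad\quad q'=\sum_{i=1}^m(v_i^2+\sqrt2\,v_{m+i}^2)\ \text{ on }V'.\nonumber
\end{align}
We regard both as forms on $V\oplus V'$, with kernels $V'$ and $V$ respectively.

Let $X$ be the set of $m$-dimensional subspaces $x\subset V$ on which $q$ is negative definite. Each $x\in X$ gives a positive definite form
\begin{align}
Q_x=q|_{x^\perp}\oplus(-q|_x)\oplus q'\quad\text{on}\quad x^\perp\oplus x\oplus V',\quad\quad|v|_x^2\vcentcolon=Q_x(v).\nonumber
\end{align}
For a real or complex $Q_x$-symmetric operator $T$, we write $Q_xT$ for the form $Q_x(T\cdot,\cdot)$, and $|T|$ for the Hilbert-Schmidt norm with respect to $Q_x$.

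The following facts are standard (see \cite[Chapter II.10]{BH}). The set $X$ is the symmetric space $O(m,m)/(O(m)\times O(m))$. It has nonpositive curvature and is diffeomorphic to $\mathbb{R}^{m^2}$. In a $Q_x$-orthonormal basis adapted to $x^\perp\oplus x\oplus V'$, the space $T_xX$ consists of the operators
\begin{align}
S=\begin{pmatrix}0&B&0\\B^t&0&0\\0&0&0\end{pmatrix},\quad\quad|S|^2=2|B|^2,\quad\quad Q_{\exp_xS}=Q_xe^S.\nonumber
\end{align}
In normal coordinates, the metric at $S$ is $T\mapsto\tr\big(e^{-S}\frac{\mathrm{d}}{\mathrm{d}\tau}\big|_{0}e^{S+\tau T}\big)^2$. This is a power series in $S$ whose terms are traces of products. The Hilbert-Schmidt norm is submultiplicative, so the metric has bounded derivatives for $|S|\leq1$. It is bounded below by the identity since the curvature is nonpositive. This proves the statements on the metric in (b).

Fix an $m$-dimensional subspace $U\subset V$ on which $q$ vanishes, and let $b(x)=\log\det(Q_x|_U)$, computed in a fixed basis of $U$. At any $x$, the space $U$ is the graph of an isometry from $x^\perp$ to $x$. Choose the orthonormal bases of $x^\perp$ and $x$ to correspond under this isometry. In the resulting $Q_x$-orthonormal basis of $U$,
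\begin{align}
Q_xe^{\tau S}|_U=I+\tau\frac{B+B^t}{2}+\frac{\tau^2}{2}\cdot\frac{BB^t+B^tB}{2}+O(\tau^3).\nonumber
\end{align}
Hence $\mathrm{d}b(S)=\tr B$ and $\nabla^2b(S,S)=\big|\frac{B-B^t}{2}\big|^2$, which gives
\begin{align}
|\nabla b|^2=\frac m2,\quad\quad\Delta b=\frac{m(m-1)}{4}.\nonumber
\end{align}
So $Y=\nabla b/|\nabla b|$ satisfies (a) for $m\geq4$.

\textbf{Step (2)}. We define $Z$. For $0\neq v\in L$, the numbers $q(v)$ and $q'(v)>0$ are conjugate elements of $\mathbb{Z}[\sqrt2]$. Hence $|q(v)|\cdot q'(v)\geq1$, and $Q_x(v)\geq|q(v)|+q'(v)\geq2$.

The bilinear forms $B_1=q+q'$ and $B_2=\sqrt2(q-q')$ take integer values on $L$, and
\begin{align}
|B_i(v,w)|\leq\sqrt2\,|v|_x|w|_x,\quad\quad\forall x\in X.\label{bound of Bi}
\end{align}
In the obvious basis of $L$, the matrix of $B_1$ is a direct sum of blocks $\left(\begin{smallmatrix}2&0\\0&4\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&-4\\-4&0\end{smallmatrix}\right)$. So every $\ell$ in the dual lattice $L^*$ equals $B_1(w,\cdot)$ for some $w\in\frac14L$. In an adapted $Q_x$-orthonormal basis, $B_1$ is diagonal with entries $\pm1$, so the dual norm is $|\ell|_x=|w|_x$. We conclude that for all $x\in X$,
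\begin{align}
|v|_x\geq1\quad\text{for }0\neq v\in L,\quad\quad|\ell|_x\geq\tfrac14\quad\text{for }0\neq\ell\in L^*.\label{minima}
\end{align}

By (\ref{minima}) and Lemma \ref{lem Seysen}, there is an integer $R$ with $N^{10}\leq R\leq e^{C\log^2N}$ and the following property. For each $x\in X$, the lattice $L$ has a basis in which the matrix of $Q_x$ has all eigenvalues in $[R^{-1},R]$. We call it a \emph{good basis} at $x$. Put
\begin{align}
s=R^2,\quad\quad p=R^4.\nonumber
\end{align}
Let $\Gamma$ be the group of all $\gamma\in GL(L)$ which preserve $q$ and $q'$ and satisfy $\gamma\equiv1\pmod p$. It acts on $X$ isometrically and properly discontinuously, and $Q_y\circ\gamma=Q_{\gamma^{-1}y}$.

The action is free. Indeed, if $\gamma x=x$ and $\{e_i\}$ is a good basis at $x$, then $\gamma e_i-e_i\in pL$ has norm at most $2\sqrt R<p$, so it vanishes by (\ref{minima}). Define $Z=\Gamma\backslash X$.

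We will use the following criterion twice:
\begin{align}
\gamma\in GL(L),\quad\gamma\equiv1\ (\mathrm{mod}\ p),\quad Q_y\circ\gamma\leq4Q_x\quad\Longrightarrow\quad\gamma\in\Gamma.\label{criterion}
\end{align}
To see it, take a good basis at $x$. The integer $B_i(\gamma e_j,\gamma e_k)-B_i(e_j,e_k)$ is divisible by $p$, and by (\ref{bound of Bi}) its absolute value is at most $5\sqrt2R<p$. So $\gamma$ preserves $B_1$ and $B_2$, hence $q$ and $q'$.

For each $x\in X$ choose a good basis. Record this basis modulo $pL$, and record the matrix of $Q_x$ in it, with entries rounded down to multiples of $R^{-2}$. The number $J$ of different records satisfies
\begin{align}
J\leq p^{N^2}(3R^3)^{N^2}\leq e^{CN^2\log^2N}.\label{number of balls}
\end{align}
Choose points $x_1,\dots,x_J$, one for each record. If $y$ has the same record as $x_j$, let $\gamma\in GL(L)$ send the basis at $x_j$ to the basis at $y$. Then $\gamma\equiv1\pmod p$, and
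\begin{align}
Q_y\circ\gamma=Q_{x_j}(1+T),\quad\quad|T|\leq R\cdot NR^{-2}=N/R.\label{net}
\end{align}
By (\ref{criterion}), $\gamma\in\Gamma$. In particular $Z$ is compact.

\textbf{Step (3)}. We define the theta map. Let $Q$ be a complex symmetric form on $L\otimes\mathbb{C}$ with $\mathrm{Re}\,Q>0$. Its determinant is taken in a basis of $L$. Its fractional powers are taken with the holomorphic branch which is positive on real forms. Define $\Phi(Q)\in\mathbb{C}^{L/pL}$ by
\begin{align}
\Phi(Q)(\kappa)=\Big(\frac2s\Big)^{\frac N4}(\det Q)^{\frac14}\sum_{v\in\kappa}e^{-\pi Q(v)/s},\quad\quad\kappa\in L/pL.\nonumber
\end{align}
The map $\Phi$ is holomorphic, $\Phi(\bar Q)=\overline{\Phi(Q)}$, and $\Phi(Q\circ\gamma)=\Phi(Q)$ for $\gamma\in\Gamma$. So $\Phi(x)\vcentcolon=\Phi(Q_x)$ defines a smooth map from $Z$ to $\mathcal{H}\vcentcolon=\mathbb{R}^{L/pL}$.

Fix $x\in X$. By Poisson summation, (\ref{minima}) and Lemma \ref{lem tail}, for $\alpha\in\{\frac2s,\frac1{2s}\}$ and $z\in L\otimes\mathbb{R}$,
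\begin{align}
\alpha^{\frac N2}(\det Q_x)^{\frac12}\sum_{v\in L}e^{-\pi\alpha|v+z|_x^2}=1+O(e^{-N}).\label{Poisson}
\end{align}

Let $Q_i=Q_xP_i$ for $i=1,2$, where $\mathrm{Re}\,P_i\geq\frac14$ and $P_i$ has operator norm at most $4$. We claim
\begin{align}
\sum_\kappa\Phi(Q_1)(\kappa)\Phi(Q_2)(\kappa)=K+O(e^{-N}),\quad\quad K\vcentcolon=\frac{(\det P_1)^{\frac14}(\det P_2)^{\frac14}}{\big(\det\frac{P_1+P_2}{2}\big)^{\frac12}}.\label{inner product}
\end{align}
The left side equals
\begin{align}
\Big(\frac2s\Big)^{\frac N2}(\det Q_1)^{\frac14}(\det Q_2)^{\frac14}\sum_{w\in L}\sum_{v\in L}e^{-\pi(Q_1(v)+Q_2(v+pw))/s}.\nonumber
\end{align}
We have $\mathrm{Re}\big(Q_1(v)+Q_2(v+pw)\big)\geq\frac12|v+\frac p2w|_x^2+\frac{p^2}{8}|w|_x^2$ and $|\det P_i|\leq4^N$. So by (\ref{Poisson}) and Lemma \ref{lem tail}, the terms with $w\neq0$ contribute at most $2\cdot4^Ne^{-N^2/2}$. By Poisson summation, the terms with $w=0$ add up to
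\begin{align}
K\sum_{\ell\in L^*}e^{-\pi s(Q_1+Q_2)^{-1}(\ell)}.\nonumber
\end{align}
The singular values of $P=P_1+P_2$ lie in $[\frac12,8]$. Hence $|K|\leq4^N$ and $\mathrm{Re}\,P^{-1}=P^{-1}(\mathrm{Re}\,P)\bar P^{-1}\geq\frac1{128}$. By (\ref{minima}) and Lemma \ref{lem tail}, the terms with $\ell\neq0$ contribute at most $4^Ne^{-N^2/2}$. This proves (\ref{inner product}).

We draw two consequences. First, let
\begin{align}
\mathcal{D}_x(\rho)=\{Q_x(1+T):\ T\text{ is complex and $Q_x$-symmetric},\ |T|\leq\rho\}.\nonumber
\end{align}
Take $P_1=1+T$ and $P_2=1+\bar T$ with $|T|\leq\frac1{10}$. Since $|\tr\log(1+T)-\tr T|\leq|T|^2$ and the linear terms in $\log K$ cancel, we get $|\log K|\leq|T|^2$. Therefore
\begin{align}
|\Phi|\leq2\quad\text{on}\quad\mathcal{D}_x(\tfrac1{10}),\quad\quad|\Phi(x)|=1+o(1).\label{upper bound of Phi}
\end{align}

Second, call $S\in T_xX$ \emph{moderate} if its eigenvalues $\sigma_i$ lie in $[-\log4,\log4]$. For such $S$, taking $P_1=1$ and $P_2=e^S$ gives $K=\prod_i\cosh(\sigma_i/2)^{-1/2}\leq e^{-|S|^2/20}$. Since $|\Phi(x)-\Phi(\exp_xS)|^2=2-2K+o(1)$, we obtain
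\begin{align}
|\Phi(x)-\Phi(\exp_xS)|\geq\tfrac14\min\{1,|S|\}-o(1),\quad\quad\text{if $S$ is moderate}.\label{local lower bound}
\end{align}

\textbf{Step (4)}. We prove that for $x,y\in X$,
\begin{align}
|\Phi(x)-\Phi(y)|\leq\tfrac1{100}\quad\Longrightarrow\quad y\in\Gamma\cdot\exp_xS\ \text{ for some moderate }S.\label{separation}
\end{align}

For $u\in L$, let $\|u\|_x$ be the least $Q_x$-norm of a vector in $u+pL$. Except for one shortest vector, the vectors of $u+pL$ have norm at least $p/2$, and their mutual distances are at least $p$. Using $|v|_x^2+|v+w|_x^2=2|v+\frac w2|_x^2+\frac12|w|_x^2$, (\ref{Poisson}) and Lemma \ref{lem tail}, we get
\begin{align}
\sum_\kappa\Phi(x)(\kappa)\Phi(x)(\kappa+u)=(1+o(1))\sum_{w\in u+pL}e^{-\pi|w|_x^2/2s}=e^{-\pi\|u\|_x^2/2s}+o(1).\nonumber
\end{align}
The same formula holds for $y$, and the two left sides differ by at most $\frac2{100}+o(1)$. Since $e^{-\pi/2}-e^{-\pi}>\frac1{10}$, we conclude:
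\begin{align}
\text{each $v\in L$ with $|v|_x^2\leq s$ is congruent mod $p$ to some $\hat v\in L$ with $|\hat v|_y^2\leq2s$}.\label{matching}
\end{align}

Let $\{e_i\}$ be a good basis at $x$, and define a homomorphism $\gamma:L\rightarrow L$ by $\gamma e_i=\hat e_i$. Then $\gamma\equiv1\pmod p$. If $v=\sum a_ie_i\in L$ and $|v|_x^2\leq s$, then $\sum|a_i|\leq\sqrt{NRs}$, so
\begin{align}
|\gamma v-\hat v|_y\leq(\sqrt{NRs}+1)\sqrt{2s}<p.\nonumber
\end{align}
As $\gamma v-\hat v\in pL$, we get $\gamma v=\hat v$. Hence $|\gamma v|_y\leq\sqrt{2s}$ for all such $v$.

Now let $z\in L\otimes\mathbb{R}$ with $|z|_x\leq\frac34\sqrt s$. It is a convex combination of the vertices of a fundamental parallelepiped of the basis $\{e_i\}$. These vertices lie within distance $N\sqrt R\leq\frac14\sqrt s$ of $z$. So $|\gamma z|_y\leq\sqrt{2s}$, and by homogeneity $|\gamma z|_y\leq2|z|_x$ for all $z$.

Exchanging $x$ and $y$, we get a homomorphism $\gamma_1\equiv1\pmod p$ with $|\gamma_1z|_x\leq2|z|_y$ for all $z$. The vectors $\gamma_1\gamma e_i-e_i\in pL$ have $Q_x$-norm at most $5\sqrt R<p$, so $\gamma_1\gamma=1$. Therefore $\gamma\in GL(L)$ and
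\begin{align}
\tfrac14Q_x\leq Q_y\circ\gamma\leq4Q_x.\nonumber
\end{align}
By (\ref{criterion}), $\gamma\in\Gamma$. Writing $\gamma^{-1}y=\exp_xS$, we see that $S$ is moderate, and (\ref{separation}) follows.

\textbf{Step (5)}. We reduce the dimension of the target. Let $E_0\subset\mathcal{H}$ consist of $0$ and of the real and imaginary parts of the values of $\Phi$ on $\bigcup_{j=1}^J\mathcal{D}_{x_j}(\frac1{20})$. Let $E=E_0-E_0$.

By (\ref{upper bound of Phi}) and the Cauchy estimate on complex lines, $\Phi$ is $C$-Lipschitz on each $\mathcal{D}_{x_j}(\frac1{20})$, which is a ball of real dimension at most $2N^2$. The set $E$ lies in the ball of radius $4$, and (\ref{number of balls}) gives
\begin{align}
\log\mathcal{N}(E,\epsilon)\leq CN^2\log^2N+CN^2\log(C/\epsilon),\quad\quad0<\epsilon\leq4.\nonumber
\end{align}
Since $n\geq m^{5/2}$, Lemma \ref{lem projection} gives a linear map $\Pi:\mathcal{H}\rightarrow\mathbb{R}^{n+1}$ with
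\begin{align}
\sup_{w\in E}\big||\Pi w|-|w|\big|\leq\frac{CN\log N}{\sqrt n}=o(1).\label{distortion}
\end{align}
We extend $\Pi$ complex linearly, and define $G=\Pi\circ\Phi:Z\rightarrow\mathbb{R}^{n+1}$.

By (\ref{net}) and the $\Gamma$-invariance of $\Phi$, for every $x\in X$ there is $j$ with $\Phi(\mathcal{D}_x(\frac1{40}))\subset\Phi(\mathcal{D}_{x_j}(\frac1{20}))$. So (\ref{upper bound of Phi}) and (\ref{distortion}) give $|G|\leq2$ on $Z$, and $|\Pi\circ\Phi|\leq5$ on $\mathcal{D}_x(\frac1{40})$. For $S\in T_xX\otimes\mathbb{C}$ with $|S|\leq\frac1{50}$, we have $|e^S-1|\leq\frac1{40}$. Hence
\begin{align}
G_x(S)\vcentcolon=\Pi\Phi(Q_xe^S)\nonumber
\end{align}
is a holomorphic extension of $G\circ\exp_x$ to this complex ball, bounded by $5$. The Cauchy estimates, applied in each of the $j$ directions, give $|D^jG_x|\leq C_j$ for $|S|\leq\frac1{100}$. This completes the proof of (b).

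It remains to prove (c). By (\ref{local lower bound}) and (\ref{distortion}),
\begin{align}
|G(x)-G(\exp_xS)|\geq\tfrac14\min\{1,|S|\}-o(1),\quad\quad\text{if $S$ is moderate}.\label{lower bound of G}
\end{align}
Fix a small constant $\rho_0>0$, independent of $m$ and $n$. Taylor's formula and (\ref{lower bound of G}) give, for $|S|=\rho_0$ and $m$ large,
\begin{align}
|DG_x(0)S|\geq\tfrac14\rho_0-C\rho_0^2-o(1)\geq\tfrac15\rho_0.\nonumber
\end{align}
So $|\mathrm{d}G(v)|\geq\frac15|v|$. Using Taylor's formula again for $|S|\leq\rho_0$, and (\ref{lower bound of G}) for $|S|\geq\rho_0$, we get
\begin{align}
|G(x)-G(\exp_xS)|\geq\tfrac16\min\{1,|S|\},\quad\quad\text{if $S$ is moderate}.\nonumber
\end{align}
Note $\dist_Z(x,\exp_xS)\leq|S|$. If $y\in Z$ is not of this form, then (\ref{separation}) and (\ref{distortion}) give $|G(x)-G(y)|\geq\frac1{200}$. This proves (c). In particular $G$ is an injective immersion of a closed manifold, hence an embedding.
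\qed

\section{Stable hypersurfaces in almost round spheres}\label{sec tube}

Let $Z,G$ be as in Theorem \ref{thm model}, and put $d=m^2$ and $k=n-d$. Define $F:Z\rightarrow M$ and two functions $\sn,\cs$ by
\begin{align}
&F=\frac{G}{20},&&\sn t=t,&&\cs t=1,&&\text{if }M=\mathbb{R}^{n+1};\nonumber\\
&F=\frac{(1,G/20)}{\sqrt{1+|G/20|^2}},&&\sn t=\sin t,&&\cs t=\cos t,&&\text{if }M=\mathbb{S}^{n+1}\subset\mathbb{R}^{n+2}.\nonumber
\end{align}
Then $F$ also satisfies (b) and (c) of Theorem \ref{thm model}, and $F(Z)$ lies in a ball of radius $\frac1{10}$ in $M$.

Let $t=\dist_M(\cdot,F(Z))$. For a unit normal vector $\xi$ of $F(Z)$ in $M$, let $A_\xi$ be the shape operator; its operator norm is at most $C$ by (b) and (c). We write $\mathrm{d}\xi$ for the standard measure on the unit normal spheres $\mathbb{S}^k$. We write $\mathrm{d}V_Z$ for the volume measure of the locally symmetric metric $g_Z$, which need not be the metric induced by $F$.

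\begin{lemma}\label{lem tube}
There is a constant $r\in(0,\frac1{100})$, independent of $m$ and $n$, such that the normal exponential map $(x,\xi,t)\mapsto\cs t\cdot F(x)+\sn t\cdot\xi$ gives polar coordinates on $\{0<t<4r\}$. In these coordinates
\begin{align}
\mathrm{d}V_{g_0}=e^{\Theta}\sn^kt\ \mathrm{d}t\,\mathrm{d}\xi\,\mathrm{d}V_Z,\label{volume form}
\end{align}
and on $\{\frac r2\leq t\leq2r\}$ we have
\begin{align}
|\nabla^jt|\leq C_j,\quad\quad|\nabla^j\Theta|\leq C_j\cdot d,\quad\quad\forall j\geq0.\label{bounds on tube}
\end{align}
\end{lemma}

\pf
For $x\in Z$ write $F_x=F\circ\exp_x$. For a point $y$ of the surrounding Euclidean space with $|y-F(x)|<5r$, put $\psi_y(S)=\frac12|y-F_x(S)|^2$. Then
\begin{align}
D^2\psi_y=h-\langle y-F_x,D^2F_x\rangle,\quad\quad h\vcentcolon=(DF_x)^tDF_x.\nonumber
\end{align}
By (b) and (c), we can choose a small constant $\rho$, and then a smaller constant $r$, with the following two properties. First, $h\geq c$ and $D^2\psi_y\geq c$ for $|S|\leq\rho$. Second, every $z\in Z$ with $|F(z)-F(x)|<10r$ equals $\exp_xS$ for some $|S|<\rho$.

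So $\psi_y$ is strictly convex on $\{|S|\leq\rho\}$, and it has a unique critical point $S(y)$ there, which gives the unique nearest point to $y$ on $F(Z)$. In particular, if $y=\cs t\cdot F(x)+\sn t\cdot\xi$ with $t<4r$, then $S(y)=0$. This gives the polar coordinates.

Differentiate the equation $D\psi_y(S(y))=0$ repeatedly in $y$. Since $D^2\psi_y\geq c$, induction shows that $y\mapsto S(y)$ has bounded derivatives. The function $t$ equals $|y-F_x(S(y))|$ in the Euclidean case, and $2\arcsin\frac12|y-F_x(S(y))|$ in the spherical case. The first bound in (\ref{bounds on tube}) follows.

The Jacobian of the normal exponential map is $\sn^kt\cdot\det(\cs t-\sn t\cdot A_\xi)$, relative to the induced metric $h$ on $F(Z)$. In both cases we have $D^2\psi_y=h\cdot(\cs t-\sn t\cdot A_\xi)$ at $S(y)$. Therefore (\ref{volume form}) holds with
\begin{align}
\Theta(y)=\Big(\log\det D^2\psi_y-\frac12\log\det h-\frac12\log\det(\exp_x^*g_Z)\Big)\Big|_{S=S(y)}.\nonumber
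\end{align}
These three matrices have size $d\times d$. They have bounded derivatives in $y$, and their inverses are bounded. So each $\log\det$ is at most $Cd$ in absolute value, and each of its derivatives is a sum of boundedly many traces of bounded $d\times d$ matrices. This gives the second bound in (\ref{bounds on tube}).
\qed

\medskip

Theorem \ref{thm main} is contained in the following statement.

\begin{theorem}\label{thm stable tube}
Let $n$ be sufficiently large, and let $(M,g_0)$ be $\mathbb{S}^{n+1}$ or $\mathbb{R}^{n+1}$. There is $\phi\in C^\infty(M)$, supported in a ball of radius $1$ and satisfying (\ref{smallness of phi}), and there is a closed embedded hypersurface $\Sigma$ of $(M,e^{2\phi}g_0)$ with constant mean curvature $H\in[c,C]$, such that the universal cover $\widetilde\Sigma$ is noncompact and
\begin{align}
\lambda_1\big(-\Delta_{\widetilde\Sigma}-|A|^2-\mathrm{Rc}(\nu,\nu)\big)\geq n.\label{strict stability}
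\end{align}
\end{theorem}

\pf
\textbf{Step (1)}. For the moment, let $m$ be large and $n\geq m^{5/2}$, so that $d/n\leq m^{-1/2}$. Let $\Sigma=\{t=r\}$, with the normal pointing towards larger $t$. It is a closed embedded hypersurface, and it is an $\mathbb{S}^k$-bundle over $Z$.

Put $\mu=\frac kn\cdot\frac{\cs r}{\sn r}$, so $c\leq\mu\leq C$. Fix a smooth function $\chi$ with compact support in $(\frac r2,2r)$ which equals $1$ near $r$. Define
\begin{align}
\phi=\chi(t)\cdot\Big\{-\frac\Theta n+\mu\,(t-r)\big(e^{-\Theta/n}-1\big)\Big\},\quad\quad g=e^{2\phi}g_0.\label{def of phi}
\end{align}
Then $\phi$ is supported in a ball of radius $1$, and (\ref{bounds on tube}) gives
\begin{align}
|\nabla^j\phi|\leq C_j\cdot\frac dn,\quad\quad\forall j\geq0.\label{bound of phi}
\end{align}

By (\ref{volume form}), the mean curvature of $\Sigma$ with respect to $g_0$ is $\mu+\frac1n\partial_t\Theta$. By (\ref{def of phi}), along $\Sigma$ we have
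\begin{align}
\phi=-\frac\Theta n,\quad\quad\partial_t\phi=-\frac1n\partial_t\Theta+\mu(e^\phi-1).\label{phi on Sigma}
\end{align}
So the mean curvature with respect to $g$ is
\begin{align}
H=e^{-\phi}\Big(\mu+\frac1n\partial_t\Theta+\partial_t\phi\Big)=\mu,\nonumber
\end{align}
which is constant. By (\ref{volume form}) and (\ref{phi on Sigma}), the area measure of $\Sigma$ with respect to $g$ is
\begin{align}
e^{n\phi}e^\Theta\sn^kr\ \mathrm{d}\xi\,\mathrm{d}V_Z=\sn^kr\ \mathrm{d}\xi\,\mathrm{d}V_Z.\label{area form}
\end{align}

\textbf{Step (2)}. We bound the potential term. If $e_1,e_2$ is a $g_0$-orthonormal basis of a plane, the sectional curvatures of this plane satisfy
\begin{align}
e^{2\phi}\sec_g=\sec_{g_0}-\sum_{i=1}^2\big(\nabla^2\phi(e_i,e_i)-(e_i\phi)^2\big)-|\nabla\phi|^2.\label{conformal sec}
\end{align}
By (\ref{bound of phi}), $|\sec_g|\leq C$. The principal curvatures of $\Sigma$ with respect to $g_0$ are eigenvalues of $\nabla^2t$. So by (\ref{bounds on tube}) and (\ref{bound of phi}), the principal curvatures with respect to $g$ are at most $C$ in absolute value. Hence there is a constant $\Lambda_1$, independent of $m$ and $n$, with
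\begin{align}
|A|^2+\mathrm{Rc}(\nu,\nu)\leq\Lambda_1n.\label{potential}
\end{align}

\textbf{Step (3)}. We bound the first eigenvalue of the cover. Since $k\geq2$ and $X$ is simply connected, $\widetilde\Sigma$ is the pull-back to $X$ of the bundle $\Sigma\rightarrow Z$. It is complete and noncompact.

Let $Y$ be the vector field of Theorem \ref{thm model} (a), and let $\widehat Y$ be its horizontal lift to $\widetilde\Sigma$ with respect to the normal connection of $F(Z)$ in $(M,g_0)$. The flow of $\widehat Y$ covers the flow of $Y$, and it maps normal spheres to normal spheres isometrically, so it preserves $\mathrm{d}\xi$. By (\ref{area form}), its divergence for the metric induced by $g$ is
\begin{align}
\mathrm{div}\,\widehat Y=\mathrm{div}\,Y\geq\tfrac14m^{3/2}.\nonumber
\end{align}
As a vector in $M$, we have $\widehat Y=(\cs r-\sn r\cdot A_\xi)\,\mathrm{d}F(Y)$, so $|\widehat Y|_g\leq C$. By Lemma \ref{lem vector field}, there is a constant $\Lambda_2$, independent of $m$ and $n$, with
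\begin{align}
\lambda_1(-\Delta_{\widetilde\Sigma})\geq\frac{m^3}{\Lambda_2}.\label{gap}
\end{align}

\textbf{Step (4)}. Given $n$, let $m$ be the least integer with $m^3\geq\Lambda_2(\Lambda_1+1)n$. Then $cn^{1/3}\leq m\leq Cn^{1/3}$. So for all large $n$, the integer $m$ is large and $n\geq m^{5/2}$, and the previous steps apply. Now (\ref{potential}) and (\ref{gap}) give (\ref{strict stability}). Finally $\frac dn=\frac{m^2}{n}\leq Cn^{-1/3}$, so (\ref{bound of phi}) gives (\ref{smallness of phi}).
\qed

\medskip

{\it Proof of Corollary \ref{cor pinched}:}~
Take $M=\mathbb{S}^{n+1}$ in Theorem \ref{thm stable tube}. By (\ref{smallness of phi}) and (\ref{conformal sec}), we have $|\sec_g-1|\leq Cn^{-1/3}$. So for large $n$, a constant multiple of $g$ has sectional curvature in $[\delta,1]$. The immersion $\widetilde\Sigma\rightarrow\mathbb{S}^{n+1}$ is the required hypersurface.

The hypersurface and the support of $\phi$ both lie in one ball of radius $1$. Outside this ball, $g=\mathrm{d}\tau^2+\sin^2\tau\,g_{\mathbb{S}^n}$ in polar coordinates. Extend $\sin\tau$ from $[0,\frac32]$ to a smooth function $w$ on $[0,\infty)$ with $w''<0$ and $0<w'<1$ for $\tau>0$. Replacing $\sin\tau$ by $w(\tau)$ outside the ball gives a complete metric on $\mathbb{R}^{n+1}$ with positive sectional curvature, which contains the same hypersurface.
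\qed

\end{document}
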